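\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\X}{\mathfrak X}
\newcommand{\h}{\hbar}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\mathsf T}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[GM duality by counting pairs of branes]
{Goresky--MacPherson duality for affine type $A$ \\ bow varieties by counting pairs of branes}
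\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyu and Rim\'anyi proved that 3d mirror bow varieties of affine type $A$ satisfy
Goresky--MacPherson (GM) duality on the tautological model of degree-two equivariant
cohomology. We give a short proof of their theorem in the same generality. In a basis of
affine simple roots, and after subtracting a constant, the weights of the determinant
bundles at a fixed point form an integer matrix. This matrix counts, with signs, pairs of
five-branes lying under the ties. Exchanging the two brane types turns it into its
negative transpose, and this is the duality. The count also gives an explicit
base-point-free form of the duality for every brane diagram.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{3d mirror symmetry in degree two}
Let a torus $A$ act on a variety $\X$ with finitely many fixed points. Each fixed point
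$p$ determines a subspace of $H^2_A(\X)$, the kernel of restriction to $p$. Goresky and
MacPherson \cite{GM10} found pairs of varieties $\X,\X^!$ with matching fixed points, and
with a perfect pairing in degree two that makes corresponding kernels annihilators of
each other. This \emph{GM duality} is expected of 3d mirror, or symplectic dual, pairs in
general. Its relation to Koszul duality is explained in \cite{BLP11} and
\cite[\S10.6]{BLPW16}.

In terms of line bundles, the duality says that the matrices of weights at $p$ and at
$p^!$, suitably normalized, are negative transposes of each other. Hikita
\cite[Definition~3.2]{Hik20} takes this as one of the axioms of a dual pair. It is also
the form in which we will prove the duality.

\subsection{The case of bow varieties}
A circular brane diagram $D$ defines a bow variety $\X(D)$ of affine type $A$
\cite{Che11,NT17}. Its mirror is $\X(D^!)$, where $D^!$ is $D$ with the D5 and NS5 branes
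interchanged. The torus fixed points of both varieties are labeled by the same tie
diagrams \cite{Nak23,RS24,GR26}. This gives a bijection $f\mapsto f^!$ between the fixed
point sets $P_D$ and $P_{D^!}$. Lyu and Rim\'anyi \cite{LR26} formulated and proved GM
duality for all these pairs. The purpose of this paper is to give a simpler proof.

\subsection{Results}
\label{subsec:results}
\emph{Standing convention.} As in \cite{LR26}, $D$ has $n\ge1$ D5 branes and $m\ge1$ NS5
branes. Their order, the multiplicities and the cut are arbitrary.

Let $E_D$ be the $n$-dimensional space of equivariant parameters of the symplectic torus
modulo its diagonal. Let $K_D$ be the space with basis $\ell_1,\dots,\ell_m$, one
determinant bundle for each NS5 brane. The difference of the weights at two fixed points
is a linear map $\delta^D_{f,g}\colon K_D\to E_D$. The exchange of equivariant and
K\"ahler parameters gives isomorphisms $\eta_D\colon K_{D^!}\to E_D^*$ and
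$\eta_{D^!}\colon K_D\to E_{D^!}^*$. All of these are defined in
Section~\ref{sec:linear}. The duality theorem of \cite{LR26} has the following two
equivalent forms.

\begin{mainthm}[Relative GM identity, Theorem~\ref{thm:relative}]\label{main:relative}
If $f,g\in P_D$, $\lambda\in K_D$ and $\lambda^!\in K_{D^!}$, then
\[
 \pair{\eta_D(\lambda^!)}{\delta^D_{f,g}(\lambda)}
 +\pair{\eta_{D^!}(\lambda)}{\delta^{D^!}_{f^!,g^!}(\lambda^!)}=0 .
\]
\end{mainthm}

The \emph{tautological model} is $H_D=E_D\oplus K_D$. The maps $\eta_D$ and $\eta_{D^!}$
define a pairing $B$ of $H_D$ with $H_{D^!}$. Given a base point $f_0\in P_D$, write
$V_f$ for the kernel of
$(\varepsilon,\lambda)\mapsto\varepsilon+\delta^D_{f,f_0}(\lambda)$, and $V^!_{f^!}$ for
its mirror counterpart.

\begin{mainthm}[GM duality, Theorem~\ref{thm:duality}]\label{main:duality}
The pairing $B$ is perfect and satisfies $E_D\perp E_{D^!}$ and $K_D\perp K_{D^!}$. For
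any base point and any $f\in P_D$, the annihilator of $V_f$ is $V^!_{f^!}$.
\end{mainthm}

We deduce both from one formula. Define an $n\times m$ matrix $M_f$ by counting, under
each tie of $f$, the pairs consisting of a D5 brane and an NS5 brane that occur in the
same order as the two ends of the tie. A pair counts $+1$ if its D5 brane comes first,
and $-1$ otherwise. Then $M_{f^!}=-M_f^{\tr}$ by definition. A telescoping sum
(Proposition~\ref{prop:weights}) shows that
\[
 \wt(\ell_j|_f)=(\text{a character independent of }f)+\sum_{i=1}^nM_f(i,j)\,\alpha_i ,
\]
where $\alpha_1,\dots,\alpha_n$ is the basis of $E_D$ dual to the mirror determinant
classes. The two theorems follow at once.

The proof in \cite[\S4]{LR26} goes as follows. The identity is first shown to be
invariant under Hanany--Witten transitions and changes of cut, so that $D$ can be put in
normal form. The contribution of a tie is then summed in closed form, as a quadratic
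polynomial in its winding number, and compared with the polynomial for a normal form of
$D^!$. The two do not agree, but their difference is a combination of row charges, column
charges and the level, which are the same for all fixed points.

We keep the definitions of \cite{LR26}, and its observation that the weights of the
symplectic torus can be computed one tie at a time. The characters $\alpha_i$ also appear
there, in the coordinate description of $\eta_D$. The new step is to expand the weights
in this basis and to read the coefficients as counts of pairs. The contribution of each
tie then cancels exactly against that of its mirror image. This removes the reduction,
the polynomials and the conservation laws. Our only external input is the classification
of fixed points, which is already needed to define $f^!$. We do not revisit the
applications in \cite[\S\S6--8]{LR26}, such as weak order reversal.

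\subsection{Organization}
Section~\ref{sec:recollections} recalls bow varieties and their fixed points, and
Section~\ref{sec:linear} defines the pairings. Section~\ref{sec:identity} contains the
counting argument and the proof of Theorem~\ref{main:relative}.
Section~\ref{sec:duality} derives Theorem~\ref{main:duality} and its cohomological
version.

\section{Recollections on bow varieties and their fixed points}
\label{sec:recollections}

Our conventions are those of \cite{GR26,LR26}. Characters are written additively.

\subsection{Brane diagrams and their mirrors}
A \emph{circular brane diagram} $D$ consists of an oriented circle, marked points called
five-branes, each of type D5 or NS5, and an integer $d_I\ge0$ for each interval $I$
between neighboring five-branes. Starting from a chosen cut, we label the D5 branes
$a_1,\dots,a_n$ and the NS5 branes $z_1,\dots,z_m$. Indices are cyclic, so $a_{n+1}=a_1$
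and $z_{m+1}=z_1$. The interval that begins at $z_j$ is denoted by $I_j$.

The mirror $D^!$ has the same circle, points, multiplicities and cut. In it the point
$a_i$ is an NS5 brane $z^!_i$, and the point $z_j$ is a D5 brane $a^!_j$. Objects
attached to $D^!$ carry the superscript~$!$.

We mostly work on the universal cover of the circle, drawn from left to right and ordered
by~$<$. The letter $x$ always denotes a lifted D5 brane, and $y$ a lifted NS5 brane.

\subsection{Bow varieties}
A point of $\X(D)$ is an isomorphism class of stable collections of linear maps,
satisfying moment map equations, between vector spaces of dimensions $d_I$ and one
framing line for each D5 brane. See \cite[\S2.2]{NT17} or \cite[\S2.2]{GR26}. The vector
spaces define the tautological bundles $\xi_I$.

A torus with basic characters $a_1,\dots,a_n,t_1,t_2$ acts on $\X(D)$ and on the $\xi_I$.
The \emph{symplectic torus} $\A_D$ is the kernel of $\h=t_1+t_2$. The two tori have the
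same finite fixed point set $P_D$. All weights below are weights of $\A_D$, so
$t_2=-t_1$. (The parameter $b$ of \cite{LR26} is $2t_1$.)

At a fixed point the linear maps are homogeneous. The $i$th framing line has weight
$a_i$, and the maps attached to a D5 brane preserve weights. At an NS5 brane the map to
the right raises weights by $t_1$, and the map to the left lowers them by $t_1$. Thus,
starting from the framing line at a lift $x$ of $a_i$ and following the cover to a lifted
interval $I$, one arrives at the weight
\begin{equation}\label{eq:w}
 w(x,I)=a_i+k(x,I)\,t_1 .
\end{equation}
Here $k(x,I)$ is the number of lifted NS5 branes between $x$ and $I$, taken with a minus
sign if $I$ lies to the left of $x$. The character $w(x,I)$ does not change when the same
deck transformation is applied to $x$ and $I$. For fixed $I$, different $x$ give
different characters, because $m\ge1$.

\subsection{Fixed points}
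A \emph{lifted tie} is a pair $u<v$ of lifted five-branes of opposite types. It
\emph{covers} the intervals between $u$ and $v$. A \emph{tie} is a lifted tie up to deck
transformations. A set of ties is a \emph{tie diagram} if each lifted interval $I$ is
covered by exactly $d_I$ lifts of its members. Fixed points are classified by the
dimensions of the weight spaces \eqref{eq:w}, and tie diagrams record these dimensions.

\begin{proposition}[{\cite[Theorem~A.5]{Nak23}, \cite[\S4 and Appendix]{RS24},
\cite[\S\S3.2--3.4]{GR26}}]\label{prop:fixed}
There is a bijection between $P_D$ and the tie diagrams of $D$ with the following
property. For all $x$ and $I$, the multiplicity of the weight $w(x,I)$ in $\xi_I|_f$ is
the number of lifted ties of $f$ that have D5 end $x$ and cover $I$.
\end{proposition}

These multiplicities add up to $d_I$, so no other weights occur. Hence, for any lifted
interval $I$,
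\begin{equation}\label{eq:det}
 \wt(\det\xi_I|_f)=\sum_{\tau}w(x_\tau,I),
\end{equation}
where $\tau$ runs over the lifted ties of $f$ covering $I$, and $x_\tau$ is the D5 end of
$\tau$.

The definition of a tie diagram is symmetric in the two brane types. The \emph{mirror
fixed point} $f^!\in P_{D^!}$ is the one with the same ties as $f$.

\begin{remark}
On the circle, the references write out Proposition~\ref{prop:fixed} for diagrams whose
NS5 branes are consecutive, and label the fixed points of other diagrams through
Hanany--Witten transitions. This gives the labeling stated above. Indeed, a transition at
adjacent branes $x_0,y_0$ replaces the middle one of three consecutive spaces
$W_1,W_2,W_3$ by the cokernel of a homogeneous injection $W_2\to W_1\oplus W_3\oplus\C$
\cite[\S7]{NT17}. It shifts the parameter of $x_0$ by $\pm t_1$, so that $w$ is unchanged
on the other intervals. For each $x$, the three multiplicities $r_1,r_2,r_3$ of
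$w(x,\cdot)$ therefore become $r_1$, $r_1+r_3-r_2+\one_{x=x_0}$, $r_3$. The corresponding
move on ties \cite[Fig.~5]{RS24} creates or deletes the tie joining $x_0$ to $y_0$, and
keeps the ends of all other ties. It changes the numbers of ties at $x$ by the same rule.
\end{remark}

\section{The parameter spaces and their pairings}
\label{sec:linear}

This section restates the definitions of \cite[\S3]{LR26} in convenient bases.

\subsection{Equivariant characters and simple roots}
Let $E_D$ be the $\Q$-span of $t_1$ and the differences $a_i-a_{i'}$. It has dimension
$n$. Let $N_i$ be the number of NS5 branes met in going from $a_i$ to the next D5 brane
around the circle, and define the \emph{simple roots}
\[
 \alpha_i=a_i-a_{i+1}+N_i\,t_1\qquad(1\le i\le n).
\]
Their sum is $mt_1$. So their span contains $t_1$ and every $a_i-a_{i+1}$, and they form
a basis of $E_D$.

For a lift $x$ of $a_i$ write $\alpha(x)=\alpha_i$, and let $x^+$ be the next lifted D5
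brane to the right. Since $k(x,I)=k(x^+,I)+N_i$, we have
\begin{equation}\label{eq:step}
 w(x,I)-w(x^+,I)=\alpha(x)\qquad\text{for every lifted interval }I.
\end{equation}

\subsection{Determinant classes and K\"ahler parameters}
Let $K_D$ be the $\Q$-vector space with basis $\ell_1,\dots,\ell_m$. Put
$\wt(\ell_j|_f)=\wt(\det\xi_{I_j}|_f)$, extend linearly to $\lambda\in K_D$, and set
\[
 \delta^D_{f,g}(\lambda)=\wt(\lambda|_f)-\wt(\lambda|_g).
\]
This lies in $E_D$, as will be visible from \eqref{eq:delta-matrix}.

The \emph{K\"ahler parameters} are formal variables $z_1,\dots,z_m,\kappa$. Let $Z_D$ be
the space with basis
\[
 \beta_j=z_j-z_{j+1}-\one_{j=m}\,n\kappa\qquad(1\le j\le m).
\]
It is identified with $K_D^*$ by declaring $(\beta_j)$ and $(\ell_j)$ to be dual bases.

\subsection{The GM pairings}
Relative to the cut, let $R_i$ be the number of NS5 branes to the right of $a_i$, and
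$L_j$ the number of D5 branes to the left of $z_j$. At $\h=0$, the \emph{mirror parameter
map} of \cite{LR26} is the linear substitution
\[
 \varphi_D\colon\quad
 a^!_j\mapsto z_j-L_j\kappa,\qquad t_1^!\mapsto-\kappa,\qquad
 z^!_i\mapsto a_i+R_it_1,\qquad \kappa^!\mapsto-t_1 .
\]

\begin{lemma}\label{lem:phi}
We have $\varphi_D(\beta^!_i)=\alpha_i$ and $\varphi_D(\alpha^!_j)=\beta_j$.
\end{lemma}
\begin{proof}
By definition $N_i=R_i-R_{i+1}+\one_{i=n}\,m$ and $N^!_j=L_{j+1}-L_j+\one_{j=m}\,n$.
Hence
\begin{align*}
 \varphi_D(\beta^!_i)&=a_i-a_{i+1}+(R_i-R_{i+1}+\one_{i=n}\,m)\,t_1=\alpha_i,\\
 \varphi_D(\alpha^!_j)&=z_j-z_{j+1}+(L_{j+1}-L_j-N^!_j)\,\kappa=\beta_j .\qedhere
\end{align*}
\end{proof}

So $\varphi_D$ identifies $K_{D^!}^*=Z_{D^!}$ with $E_D$, and $E_{D^!}$ with
$Z_D=K_D^*$. The \emph{GM pairings} $\eta_D\colon K_{D^!}\to E_D^*$ and
$\eta_{D^!}\colon K_D\to E_{D^!}^*$ are the induced identifications of the dual spaces.
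By the lemma,
\begin{equation}\label{eq:dual-bases}
 \pair{\eta_D(\ell^!_i)}{\alpha_{i'}}=\one_{i=i'},\qquad
 \pair{\eta_{D^!}(\ell_j)}{\alpha^!_{j'}}=\one_{j=j'} .
\end{equation}

\section{The relative GM identity}
\label{sec:identity}

\subsection{Statement}
\begin{theorem}[{\cite[Theorem~4.1]{LR26}}]\label{thm:relative}
If $f,g\in P_D$, $\lambda\in K_D$ and $\lambda^!\in K_{D^!}$, then
\begin{equation}\label{eq:GM}
 \pair{\eta_D(\lambda^!)}{\delta^D_{f,g}(\lambda)}
 +\pair{\eta_{D^!}(\lambda)}{\delta^{D^!}_{f^!,g^!}(\lambda^!)}=0 .
\end{equation}
\end{theorem}

\subsection{The content matrix}
\begin{definition}\label{def:M}
Let $\tau$ be a tie, and choose a lift with ends $u<v$. Put $\sgn(\tau)=+1$ if $u$ is a
D5 brane, and $\sgn(\tau)=-1$ otherwise. An \emph{aligned pair} of $\tau$ consists of
lifted five-branes $u',v'$ such that
\[
 u\le u'<v'<v,\qquad u'\text{ has the type of }u,\qquad v'\text{ has the type of }v .
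\]
Its \emph{color} is $(i,j)$ if its D5 member lifts $a_i$ and its NS5 member lifts $z_j$.
The \emph{content matrix} of $f\in P_D$ is the $n\times m$ integer matrix
\[
 M_f(i,j)=\sum_{\tau\in f}\sgn(\tau)\cdot
 \#\{\text{aligned pairs of $\tau$ of color $(i,j)$}\}.
\]
\end{definition}

The counts do not depend on the chosen lifts. Exchanging the brane types keeps the ties
and their aligned pairs, reverses every sign, and turns the color $(i,j)$ into $(j,i)$.
Therefore
\begin{equation}\label{eq:antisymmetry}
 M_{f^!}=-M_f^{\tr}.
\end{equation}

For a lift $y$ of $z_j$, let $I(y)$ be the lifted interval that begins at $y$, and let
$y^*$ be the first lifted D5 brane to the right of $y$. The character
\[
 c_j=w(y^*,I(y))
\]
depends only on $D$ and $j$.

\begin{proposition}\label{prop:weights}
For every $f\in P_D$ and $1\le j\le m$,
\begin{equation}\label{eq:weights}
 \wt(\ell_j|_f)=d_{I_j}c_j+\sum_{i=1}^nM_f(i,j)\,\alpha_i .
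\end{equation}
\end{proposition}

The proof is in Section~\ref{subsec:proofs}. It does not use the two examples that
follow.

\subsection{Two examples}
We describe a tie with ends $u<v$ by its \emph{word}, the list of five-branes in $[u,v)$.

\begin{example}
Let $n=m=1$ and let both multiplicities be $d$, so that
$\X(D)=\operatorname{Hilb}^d(\C^2)$. Here $\alpha_1=t_1$ and $c_1=a$. The partition with
Frobenius coordinates $(p_1,\dots,p_r\,|\,q_1,\dots,q_r)$ has ties with words
$(az)^{p_s}a$ and $(za)^{q_s}z$. Thus
\[
 M_f=\sum_{s=1}^r\left[\binom{p_s+1}2-\binom{q_s+1}2\right].
\]
This is the classical expression for the sum of the contents of the boxes, which explains
the name of $M_f$. In this case \eqref{eq:antisymmetry} says that conjugate partitions
have opposite content sums, as in \cite[\S4.2]{LR26}.
\end{example}

\begin{example}
Let $D=z_1a_1z_2a_2$ with all multiplicities $1$. Then $\alpha_1=a_1-a_2+t_1$,
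$\alpha_2=a_2-a_1+t_1$ and $c_j=a_j$. There are five fixed points. In the table the
weights come from \eqref{eq:det}, and the last column from Definition~\ref{def:M}.
\[
\begin{array}{l|cc|l}
 \text{words of the ties}&\wt(\ell_1|_f)&\wt(\ell_2|_f)&\text{nonzero entries of }M_f\\ \hline
 z_1,\ a_1,\ z_2,\ a_2&a_1&a_2&\text{none}\\
 z_1,\ a_1z_2a_2&a_1&a_1+t_1&M_f(1,2)=1\\
 z_2,\ a_2z_1a_1&a_2+t_1&a_2&M_f(2,1)=1\\
 a_1,\ z_2a_2z_1&a_1&a_1-t_1&M_f(2,2)=-1\\
 a_2,\ z_1a_1z_2&a_2-t_1&a_2&M_f(1,1)=-1
\end{array}
\]
Each row agrees with \eqref{eq:weights}.
\end{example}

\subsection{The proofs}
\label{subsec:proofs}
\begin{proof}[Proof of Proposition~\ref{prop:weights}]
In \eqref{eq:det} a lift of $I_j$ is fixed and the lifts of the ties vary. By deck
invariance we may instead fix one lift $u_\tau<v_\tau$ of each tie $\tau$, and vary the
lift $I(y)$ of $I_j$. The lifted tie covers $I(y)$ exactly when $u_\tau\le y<v_\tau$. The
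sum has $d_{I_j}$ terms, so
\[
 \wt(\ell_j|_f)-d_{I_j}c_j
 =\sum_{\tau\in f}\ \sum_{\substack{y\text{ a lift of }z_j\\ u_\tau\le y<v_\tau}}
 \bigl[w(x_\tau,I(y))-w(y^*,I(y))\bigr].
\]
Move from $x_\tau$ to $y^*$ one D5 brane at a time. If $x_\tau=u_\tau$, then
$x_\tau<y<y^*$. If $x_\tau=v_\tau$, then $y<y^*\le x_\tau$. No D5 brane lies strictly
between $y$ and $y^*$, so \eqref{eq:step} gives
\[
 w(x_\tau,I(y))-w(y^*,I(y))=
 \begin{cases}
 \displaystyle\phantom{-}\sum_{u_\tau\le x<y}\alpha(x)&\text{if }x_\tau=u_\tau,\\[16pt]
 \displaystyle-\sum_{y<x<v_\tau}\alpha(x)&\text{if }x_\tau=v_\tau.
 \end{cases}
\]
In both cases the sign is $\sgn(\tau)$, and $x$ runs over the lifted D5 branes that form
an aligned pair of $\tau$ with $y$. After summing over $\tau$ and $y$, the coefficient of
$\alpha_i$ is $M_f(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
By Proposition~\ref{prop:weights},
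\begin{equation}\label{eq:delta-matrix}
 \delta^D_{f,g}(\ell_j)=\sum_i(M_f-M_g)(i,j)\,\alpha_i ,
\end{equation}
and likewise for $D^!$. By bilinearity we may take $\lambda=\ell_j$ and
$\lambda^!=\ell^!_i$. By \eqref{eq:dual-bases}, the left side of \eqref{eq:GM} is then
\[
 (M_f-M_g)(i,j)+(M_{f^!}-M_{g^!})(j,i),
\]
which is zero by \eqref{eq:antisymmetry}.
\end{proof}

\subsection{An absolute form}
The second fixed point served only to remove the term $d_{I_j}c_j$. We can remove it by a
twist instead. Let
\[
 \mathcal L_j=\det\xi_{I_j}\otimes\C_{-d_{I_j}c_j},
\]
and let $\omega_f\colon K_D\to E_D$ be the linear map sending $\ell_j$ to
$\wt(\mathcal L_j|_f)$. Its matrix is $M_f$, so \eqref{eq:dual-bases} and
\eqref{eq:antisymmetry} give the following.

\begin{corollary}\label{cor:absolute}
If $f\in P_D$, $\lambda\in K_D$ and $\lambda^!\in K_{D^!}$, then
\[
 \pair{\eta_D(\lambda^!)}{\omega_f(\lambda)}
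 +\pair{\eta_{D^!}(\lambda)}{\omega_{f^!}(\lambda^!)}=0 .
\]
\end{corollary}

Two other base-point-free normalizations are studied in \cite[\S5.2]{LR26}. One averages
over all fixed points. The other is traceless, and gives the identity only for some
diagrams. The twist above is integral, is read off from $D$, and works for every diagram.

\section{GM duality on the tautological model}
\label{sec:duality}

\subsection{The duality theorem}
Put $H_D=E_D\oplus K_D$, and pair it with $H_{D^!}$ by
\[
 B\bigl((\varepsilon,\lambda),(\varepsilon^!,\lambda^!)\bigr)
 =\pair{\eta_D(\lambda^!)}{\varepsilon}+\pair{\eta_{D^!}(\lambda)}{\varepsilon^!}.
\]
Suppose that $P_D$ is nonempty and choose $f_0\in P_D$. For $f\in P_D$ let
\[
 V_f=\{(-\delta^D_{f,f_0}(\lambda),\lambda):\lambda\in K_D\}\subset H_D .
\]
Define $V^!_{f^!}\subset H_{D^!}$ in the same way, using $f_0^!$.

\begin{theorem}[{\cite[Theorem~5.1]{LR26}}]\label{thm:duality}
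The pairing $B$ is perfect and satisfies $E_D\perp E_{D^!}$ and $K_D\perp K_{D^!}$. For
each $f\in P_D$, the annihilator of $V_f$ is $V^!_{f^!}$.
\end{theorem}
\begin{proof}
Use the simple roots and the determinant classes as bases on both sides. By
\eqref{eq:dual-bases}, $B$ becomes the sum of dot products
$\varepsilon\cdot\lambda^!+\lambda\cdot\varepsilon^!$. This proves the first sentence.
Put $M=M_f-M_{f_0}$. By \eqref{eq:delta-matrix} and \eqref{eq:antisymmetry},
\[
 V_f=\{(-M\lambda,\lambda):\lambda\in\Q^m\},\qquad
 V^!_{f^!}=\{(M^{\tr}\lambda^!,\lambda^!):\lambda^!\in\Q^n\}.
\]
The pairing of $(-M\lambda,\lambda)$ with $(\varepsilon^!,\lambda^!)$ is
$\lambda\cdot(\varepsilon^!-M^{\tr}\lambda^!)$. It vanishes for all $\lambda$ exactly
when $\varepsilon^!=M^{\tr}\lambda^!$.
\end{proof}

\subsection{Comparison with equivariant cohomology}
Let $A$ be the quotient of $\A_D$ by the diagonal of the framing torus, so that
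$H^2_A(\mathrm{pt};\Q)=E_D$. The diagonal acts trivially on $\X(D)$ and with weight one
on each $\xi_I$, hence trivially on $\mathcal L_j$. We obtain a map
\[
 \Phi\colon H_D\to H^2_A(\X(D);\Q),\qquad
 (\varepsilon,\lambda)\mapsto\varepsilon+\sum_j\lambda_j\,c_1^A(\mathcal L_j).
\]
It is an isomorphism if the classes $c_1(\det\xi_{I_j})$ form a basis of $H^2(\X(D);\Q)$
and the sequence $0\to E_D\to H^2_A(\X(D);\Q)\to H^2(\X(D);\Q)\to0$ is exact. These are
the hypotheses under which \cite{LR26} passes to the original setting of \cite{GM10}.

\begin{corollary}[{cf.\ \cite[\S5.2]{LR26}}]
Suppose that $\Phi$ and $\Phi^!$ are isomorphisms. Then they carry $B$ to a perfect
pairing of $H^2_A(\X(D);\Q)$ with $H^2_{A^!}(\X(D^!);\Q)$. Under it $E_D\perp E_{D^!}$,
and for each $f\in P_D$ the kernels of restriction to $f$ and to $f^!$ are annihilators
of each other.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:weights}, the restriction of $\Phi(\varepsilon,\lambda)$ to $f$
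is $\varepsilon+M_f\lambda$, and likewise on the mirror. Now apply the proof of
Theorem~\ref{thm:duality} with $M=M_f$.
\end{proof}

Normalizing the bundles at a base point $f_0$ instead, as in \cite{LR26}, replaces
$\varepsilon$ by $\varepsilon-M_{f_0}\lambda$ and $\varepsilon^!$ by
$\varepsilon^!+M_{f_0}^{\tr}\lambda^!$. This substitution preserves $B$. So every base
point gives the same pairing on cohomology as the one above.

\end{document}
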